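\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ric}{Ric}
\allowdisplaybreaks

\begin{document}

\title[Extremal threefolds and unirationality]{On extremal K\"ahler threefolds of positive holomorphic sectional curvature and unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.-T. Yau asked whether a compact K\"ahler manifold of positive holomorphic sectional curvature is unirational. Hitchin proved this for surfaces, while in higher dimensions the theorems of Heier--Wong and Yang give rational connectedness. We answer Yau's question affirmatively in dimension three when the metric is extremal, for instance K\"ahler--Einstein or of constant scalar curvature, in an arbitrary K\"ahler class. For constant scalar curvature, we show that the threefold is an iterated blow-up of a smooth Mori fiber space of one of three restricted kinds. In particular, no birational model of a smooth quartic threefold has an extremal metric of semi-positive holomorphic sectional curvature.
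\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Heier and Wong \cite{HW} proved that a projective manifold with a K\"ahler metric of positive holomorphic sectional curvature is rationally connected, and Yang \cite{Yang} showed that projectivity is automatic for compact K\"ahler manifolds. Yau's question \cite[Problem 67]{Yau} asks for more, namely whether such a manifold is {\it unirational}, i.e., the target of a dominant rational map from a projective space.

In dimension two, both properties are equivalent to rationality, and the answer is due to Hitchin \cite{Hitchin}. From dimension three on, unirationality is expected to be much stronger than rational connectedness. It is not known for general quartic threefolds, general del Pezzo fibrations of degree one, or general conic bundles with large discriminant. As the recent discussion in \cite{Zhang} points out, the existing results on Yau's question in these dimensions stop at rational connectedness.

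We settle the question for threefolds whose metric is extremal in the sense of Calabi. This includes all metrics of constant scalar curvature. We work over $\CC$, and definitions are given in Section \ref{background}. Our first main theorem reads as follows.

\begin{theorem}\label{main}
Let $M$ be a compact K\"ahler threefold with an extremal K\"ahler metric of positive holomorphic sectional curvature. Then $M$ is unirational.
\end{theorem}

Strict positivity enters only through rational connectedness, so we actually prove a more general statement.

\begin{theorem}\label{main_semi}
Let $M$ be a rationally connected projective threefold with an extremal K\"ahler metric of semi-positive holomorphic sectional curvature. Then $M$ is unirational.
\end{theorem}

\begin{remark}
A compact K\"ahler manifold whose holomorphic sectional curvature is semi-positive everywhere and positive at one point is projective and rationally connected \cite{HW,ZZ}. Thus, in Theorem \ref{main}, positivity can be weakened to this condition.
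\end{remark}

An extremal metric of non-constant scalar curvature has a continuous symmetry, and that case is elementary. The substance of Theorem \ref{main_semi} lies in our second main theorem.

\begin{theorem}\label{structure}
Let $M$ be a rationally connected projective threefold with a K\"ahler metric of constant scalar curvature and semi-positive holomorphic sectional curvature. Then $M$ is obtained by successively blowing up points and smooth curves from a smooth Mori fiber space $f:Y\to B$ of one of the following kinds.
\begin{enumerate}
\item[(i)] $B$ is a point and $(-K_Y)^3\geq 10$.
\item[(ii)] $B=\PP^1$ and a general fiber is a del Pezzo surface of degree at least two.
\item[(iii)] $f$ is a conic bundle. Moreover, $B$ has a birational morphism either to a Hirzebruch surface, on which the image of the discriminant has degree at most $7$ on the fibers of a ruling, or to $\PP^2$, where this image has degree at most $8$.
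\end{enumerate}
\end{theorem}

In each of the three cases, a known unirationality theorem applies. Birational rigidity gives a further consequence.

\begin{corollary}\label{rigid}
Let $V$ be a smooth quartic threefold, a smooth sextic double solid, or a smooth conic bundle over $\PP^2$ of Picard number two whose discriminant is smooth of degree at least $12$. Then no projective manifold birational to $V$ has an extremal K\"ahler metric of semi-positive holomorphic sectional curvature.
\end{corollary}

In dimension two, the first step of our method already yields a classification.

\begin{theorem}\label{surfaces}
A compact K\"ahler surface of constant scalar curvature and positive holomorphic sectional curvature is biholomorphic to $\PP^2$ or $\PP^1\times\PP^1$.
\end{theorem}

\begin{remark}
We do not answer Yau's question for arbitrary metrics on threefolds, nor in higher dimensions. Constancy of the scalar curvature is used in an essential way, to turn pointwise curvature bounds into bounds on intersection numbers. Its strength can be seen by comparing Theorem \ref{surfaces} with the theorem of Zhang \cite{Zhang} that every rational surface has some K\"ahler metric of positive holomorphic sectional curvature. We also do not know whether an irrational threefold satisfies the hypotheses of Theorem \ref{main}.
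\end{remark}

Section \ref{background} fixes conventions and states the results we quote. In Section \ref{proofs}, we first bound the curvature tensor in terms of the scalar curvature. We then use these bounds to run a minimal model program that never leaves the category of smooth threefolds. Finally, a Chern class inequality restricts the outcome of this program.

\section{Background from differential and algebraic geometry}\label{background}

\subsection{Curvature conventions}
Let $g$ be a K\"ahler metric on a compact $n$-dimensional manifold $M$. We put
$$R_{i\bar jk\bar l}=-\frac{\partial^2g_{k\bar l}}{\partial z_i\partial\bar z_j}+\sum_{p,q}g^{p\bar q}\frac{\partial g_{k\bar q}}{\partial z_i}\frac{\partial g_{p\bar l}}{\partial\bar z_j},\qquad H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi).$$
The holomorphic sectional curvature is {\it (semi-)positive} if $H(\xi)$ is (semi-)positive for all $\xi\neq0$. The quartic form $H$ determines $R$. In a unitary frame, the Ricci and scalar curvatures are $R_{i\bar j}=\sum_kR_{i\bar jk\bar k}$ and $S=\sum_iR_{i\bar i}$. We write $|R|^2$ and $|\Ric|^2$ for the sums of the squared absolute values of all components in such a frame. We normalize the K\"ahler and Ricci forms as
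$$\omega=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j,\qquad \rho=\frac{\sqrt{-1}}{2\pi}\sum R_{i\bar j}\,dz_i\wedge d\bar z_j.$$
Then $\rho$ represents $c_1=-K_M$, and $n\rho\wedge\omega^{n-1}=S\omega^n$. For $n=3$, the second Chern form satisfies
\begin{equation}\label{chern_form}
c_2(g)\wedge\omega=\tfrac1{12}\left(S^2-2|\Ric|^2+|R|^2\right)\omega^3.
\end{equation}
The metric is {\it extremal} if the $(1,0)$-part of the gradient of $S$ is holomorphic \cite{Calabi}.

Some comments on the origin of our tools are in order. Averaging $H$ over spheres goes back to Berger \cite{Berger}. Combining such averages with the fact that curvature increases in holomorphic quotient bundles is the method of \cite{HW}. There it is applied to the MRC fibration, whereas we apply it to curves and exceptional divisors. Using bounds on nef thresholds to restrict extremal contractions is familiar from adjunction theory \cite{BS,Mella}, and the role of the class $4K_B+\Delta$ for conic bundles was discovered by Sarkisov \cite{Sarkisov}.

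\subsection{Extremal contractions}\label{mori}
Let $X$ be a smooth rationally connected projective threefold. Then $H^i(X,\OO_X)=0$ for $i>0$. Hence K\"ahler classes are ample $\RR$-divisor classes, and $c_1c_2=24$. By Mori \cite{Mori}, the contraction of a $K_X$-negative extremal ray is one of the following.
\begin{itemize}
\item The blow-up of a point or a smooth curve in a smooth threefold.
\item The contraction of a smooth quadric surface or quadric cone $E$ with $\OO_E(E)=\OO_E(-1)$, all of whose lines are numerically equivalent in $X$.
\item The contraction of $E=\PP^2$ with $\OO_E(E)=\OO_E(-2)$.
\item A {\it Mori fiber space} $f:X\to B$. Here $X$ is Fano of Picard number one, a del Pezzo fibration over $\PP^1$, or a conic bundle over a smooth rational surface.
\end{itemize}

In the conic bundle case, the discriminant $\Delta\subset B$ is empty or a reduced curve with at most nodes. Since $f$ is extremal, the components of the fibers define a connected double cover of the normalization of each component of $\Delta$, branched only over nodes of $\Delta$. A smooth rational component therefore meets the rest of $\Delta$ at least twice. By adjunction,
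\begin{equation}\label{components}
(K_B+\Delta)\cdot C\geq0\quad\text{for every component $C$ of $\Delta$.}
\end{equation}
For a divisor class $A$ on $B$, we also have
\begin{equation}\label{conic_numbers}
\begin{gathered}
c_1\cdot(f^*A)^2=2A\cdot A,\qquad c_1^2\cdot f^*A=-(4K_B+\Delta)\cdot A,\\
c_2\cdot f^*A=(\Delta-2K_B)\cdot A.
\end{gathered}
\end{equation}
These follow from adjunction on the preimage of a general very ample curve $A$, which is a ruled surface with $\Delta\cdot A$ singular fibers.

For a del Pezzo fibration, the theorem of Codogni and Patakfalvi \cite[Theorem 1.8]{CP} states that $(-K_{X/\PP^1})^3\leq0$ if a general fiber is K-semistable. Smooth del Pezzo surfaces of degree one are K\"ahler--Einstein \cite{Tian}, hence K-semistable. Thus
\begin{equation}\label{cm}
c_1^3\leq6\quad\text{for a del Pezzo fibration of degree one over $\PP^1$.}
\end{equation}

\subsection{Criteria for unirationality}
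We shall use the following known results.

\begin{theorem}\label{criteria}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] A smooth complex Fano threefold of Picard number one with $c_1^3\geq10$ is unirational \cite[\S\S10.1, 12.2]{IP}.
\item[(b)] A del Pezzo surface over $k$ of degree at least two with a Zariski dense set of $k$-points is unirational over $k$ \cite{Manin,STV}.
\item[(c)] A smooth conic bundle over $\PP^1_k$ with at most seven singular geometric fibers and with a $k$-point is unirational over $k$ \cite[Corollary 8]{KM}.
\end{enumerate}
\end{theorem}

For $k=\CC(s)$, the conditions on $k$-points hold automatically, by \cite{GHS} and \cite[IV.6.10]{Kollar}.

\section{Proof of the theorems}\label{proofs}

Most of this section is devoted to Theorem \ref{structure}. The other results are deduced afterwards.

\subsection{Proof of Theorem \ref{structure}}
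We begin with linear algebra at a single point.

\begin{proposition}\label{pointwise}
Let $R$ be a K\"ahler curvature tensor on $\CC^3$ with $H\geq0$. In a unitary basis $e_1,e_2,e_3$, write $b_{ij}=R_{i\bar ij\bar j}$. Then
\begin{align}
b_{12}&\geq-S/2,\label{bisectional}\\
R_{1\bar1}&\geq-S/4,\label{ricci}\\
4S-(R_{1\bar1}+R_{2\bar2})+5(b_{13}+b_{23})&\geq0,\label{plane}\\
|R|^2&\leq\tfrac72S^2.\label{norm}
\end{align}
\end{proposition}

\begin{proof}
For $a_i\geq0$, the average of $H(\sum\sqrt{a_i}\,e^{\sqrt{-1}\theta_i}e_i)$ over the angles $\theta_i$ is
$$q(a_1,a_2,a_3)=\sum_ia_i^2b_{ii}+4\sum_{i<j}a_ia_jb_{ij}\geq0.$$
The first two inequalities follow from the identities
\begin{align*}
2(S+2b_{12})&=q(1,1,1)+q(1,1,0)+b_{33},\\
2(S+4R_{1\bar1})&=q(3,1,1)+b_{11}+b_{22}+b_{33}.
\end{align*}
The left side of \eqref{plane} equals
$$3(b_{11}+b_{22}+2b_{12})+12(b_{13}+b_{23})+4b_{33}.$$
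This is the average of $H(\sqrt3\,\xi+\sqrt2\,e_3)$ over the unit vectors $\xi\perp e_3$, so it is non-negative.

To prove \eqref{norm}, we first show that a K\"ahler curvature tensor on $\CC^2$ with $H\geq0$ satisfies
\begin{equation}\label{norm_two}
|R|^2+|\Ric|^2\leq\tfrac72S^2.
\end{equation}
By continuity, we may assume $H>0$. We can write $H$ as a real quadratic form in
$$x_0=|\xi_1|^2+|\xi_2|^2,\qquad x_1=|\xi_1|^2-|\xi_2|^2,\qquad x_2+\sqrt{-1}x_3=2\xi_1\bar\xi_2.$$
This form is positive at the non-zero points of the cone $x_0^2-x_1^2-x_2^2-x_3^2=0$. By Finsler's lemma \cite{Finsler}, adding a suitable multiple of the equation of the cone makes it positive definite. Hence $H$ is a sum of squares of hermitian forms. Since $(|R|^2+|\Ric|^2)^{1/2}$ is a norm, and $S$ is linear and non-negative on each summand, it suffices to consider one square. In a suitable unitary basis it is $(a|\xi_1|^2+b|\xi_2|^2)^2$ with $a,b\in\RR$. Then $b_{11}=a^2$, $b_{22}=b^2$, $b_{12}=ab/2$, and
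$$\tfrac72S^2-|R|^2-|\Ric|^2=\tfrac32(a+b)^4\geq0.$$

Now let $R_\Sigma$ be the restriction of $R$ to a complex $2$-plane $\Sigma\subset\CC^3$. Let $\Ric_\Sigma$ and $S_\Sigma$ be its contractions within $\Sigma$. With respect to the invariant probability measure on the set of planes,
\begin{align*}
\int S_\Sigma^2&=\tfrac1{90}\left(19S^2+10|\Ric|^2+|R|^2\right),\\
\int|\Ric_\Sigma|^2&=\tfrac1{36}\left(S^2+10|\Ric|^2+|R|^2\right),\\
\int|R_\Sigma|^2&=\tfrac1{90}\left(S^2+10|\Ric|^2+19|R|^2\right).
\end{align*}
Indeed, every $U(3)$-invariant quadratic form in $R$ is a linear combination of $S^2$, $|\Ric|^2$ and $|R|^2$. The coefficients are determined by the following three tensors.
$$\begin{array}{c|c|c}
H&(S^2,|\Ric|^2,|R|^2)&(S_\Sigma^2,|\Ric_\Sigma|^2,|R_\Sigma|^2)\\ \hline
|\xi|^4&(36,12,6)&(9,\,9/2,\,3)\\
|\xi_1|^4&(1,1,1)&(p^4,\,p^4,\,p^4)\\
|\sum\xi_i^2|^2&(9,3,9)&((1+u)^2,\,1+u^2,\,(1+u)^2)
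\end{array}$$
Here $p=1-|\nu_1|^2$ and $u=|\sum\nu_i^2|^2$ for a unit normal $\nu$ of $\Sigma$. The averages of $p^4$, $u$ and $u^2$ are $1/3$, $1/2$ and $1/3$.

Finally, apply \eqref{norm_two} to $R_\Sigma$ and integrate. The terms in $|\Ric|^2$ cancel, and what remains is $36|R|^2\leq126S^2$.
\end{proof}

Let $(M,g)$ be as in Theorem \ref{structure}. The constant $S$ is positive. Otherwise $H$ would vanish and $M$ would be flat, contrary to $c_1c_2=24$. We scale $g$ so that $S=2$ and put $\Omega=[\omega]$. By \eqref{chern_form}, \eqref{norm} and $|\Ric|^2\geq S^2/3$,
\begin{equation}\label{numbers}
c_1\Omega^2=\tfrac23\,\Omega^3,\qquad c_2\Omega\leq\tfrac{23}{18}\,\Omega^3.
\end{equation}
The other pointwise inequalities have the following consequences.

\begin{proposition}\label{numerical}
Let $L$ be an $\RR$-divisor class such that $L-\Omega$ is nef.
\begin{enumerate}
\item[(a)] Let $\nu:C\to M$ be a non-constant map from a smooth projective curve. Let $\varphi:\nu^*TM\to Q$ be a non-zero map to a line bundle with $\varphi\circ d\nu=0$. Then $\deg Q\geq-\deg\nu^*L$.
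\item[(b)] Every rational curve $C\subset M$ with $c_1\cdot C\leq1$ satisfies $L\cdot C\geq1$.
\item[(c)] Let $E\subset M$ be a smooth quadric or a quadric cone with $\OO_E(E)=\OO_E(-1)$, whose lines $\ell$ are numerically equivalent in $M$. Then $L\cdot\ell\geq3/2$.
\item[(d)] The class $c_1+\frac12L$ is nef.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat $L=\Omega$.

(a) Replacing $Q$ by the image of $\varphi$ does not increase its degree, so we may assume $\varphi$ is surjective. The orthogonal complement of $\ker\varphi$ is orthogonal to the curve. Since curvature increases in quotients, \eqref{bisectional} shows that the Chern form of the quotient metric on $Q$ is at least $-\nu^*\omega$.

(b) Let $\nu:\PP^1\to C$ be the normalization. The saturation of $T\PP^1$ in $\nu^*TM$ has degree at least two. The quotient by it has negative degree, hence a line bundle summand of degree at most $-1$. Now apply (a).

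(c) Put $\lambda=\Omega\cdot\ell$. Numerically, $\Omega|_E=\lambda\,\OO_E(1)$ and $c_1|_E=\OO_E(1)$. At smooth points of $E$, take $e_3$ normal to $E$. Then
$$\int_E\omega^2=2\lambda^2,\qquad\int_E(R_{1\bar1}+R_{2\bar2})\,\omega^2=2c_1\Omega E=4\lambda.$$
Let $\eta$ be the Chern form of the quotient metric on the normal bundle of the smooth part of $E$. Its trace is at least $b_{13}+b_{23}$, so
$$\int_E(b_{13}+b_{23})\,\omega^2\leq2\int_E\eta\wedge\omega=2\Omega E^2=-4\lambda.$$
The first equality is also valid for the cone. Indeed, the quotient metric is $h/|ds|^2$, where $s$ is a section defining $E$ and $h$ is a smooth metric on $\OO(E)$. On the minimal resolution of $E$, the Poincar\'e--Lelong formula contributes a multiple of the exceptional curve, and the pullback of $\omega$ vanishes on that curve. Integrating \eqref{plane} now gives $16\lambda^2-24\lambda\geq0$.

(d) By \eqref{ricci}, $\rho+\frac12\omega\geq0$.
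\end{proof}

For an ample class $L$, let $\tau(L)$ be the least $t$ such that $K_M+tL$ is pseudo-effective. By \eqref{numbers}, $\tau(\Omega)\geq2/3$.

Suppose first that $\tau(\Omega)=2/3$. Then $K_M+\frac23\Omega$ contains a closed positive current of mass zero, so $\Omega=\frac32c_1$ and $M$ is Fano. By \eqref{numbers},
$$24=c_1c_2\leq\tfrac{23}8\,c_1^3.$$
Since $c_1^3$ is even, $c_1^3\geq10$. By Mori and Mukai \cite[Theorem 1.6]{MM}, $M$ arises from a Fano threefold $Y$ by blow-ups of smooth curves, with all intermediate threefolds Fano, where $Y$ has Picard number one or is an extremal conic bundle over $\PP^2$ or $\PP^1\times\PP^1$. Such blow-ups decrease the degree, so $c_1(Y)^3\geq10$. If $Y$ has Picard number one, we are in case (i). Over $\PP^1\times\PP^1$, \eqref{conic_numbers} gives $8-\Delta\cdot C>0$ for a fiber $C$ of a ruling. Over $\PP^2$, \eqref{conic_numbers} and the Hodge index inequality give $12-\deg\Delta\geq\sqrt{20}$. Both of these fall under case (iii).

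From now on, we assume $\tau(\Omega)>2/3$. It is convenient to perturb $\Omega$. We choose a class $L$ such that $L-\Omega$ is ample and
\begin{equation}\label{L}
\tau(L)>\tfrac23,\qquad c_1L^2>\theta L^3\ \text{ with }\ \theta=0.66,\qquad c_2L<1.3\,L^3.
\end{equation}
These conditions are open and hold for $(1+\varepsilon)\Omega$ with small $\varepsilon>0$. We may therefore also assume that the coordinates of $L$ in a rational basis of $N^1(M)_\RR$ are algebraically independent over $\QQ$.

We run the minimal model program with scaling of $L$ (see \cite{BCHM}), starting from $M_0=M$. On $M_i$, let $L_i$ be the pushforward of $L$, and let $t_i$ be the least $t\geq0$ such that $K_{M_i}+tL_i$ is nef. The next step contracts a $K_{M_i}$-negative extremal ray on which $K_{M_i}+t_iL_i$ vanishes. We have $t_0\geq t_1\geq\cdots$.

Assume that for all $j<i$ the step $\pi_j:M_j\to M_{j+1}$ is the blow-up of a smooth curve ($a_j=1$) or a point ($a_j=2$) in a smooth threefold. Let $E_j$ be its exceptional divisor and $E_j^*$ the total transform on $M$. For the composition $p_i:M\to M_i$, we have
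\begin{equation}\label{pullback}
K_M=p_i^*K_{M_i}+\sum_{j<i}a_jE_j^*,\qquad L=p_i^*L_i-\sum_{j<i}\frac{a_j}{t_j}E_j^*.
\end{equation}
Thus $K_M+t_iL$ is the sum of a nef class and an effective one, whence
$$t_i\geq\tau(L)>2/3.$$
If $i\geq1$, apply Proposition \ref{numerical}(a) with $Q=\OO(E_0)$ to a line in a fiber of $\pi_0$. This gives $a_0/t_0\geq1$, and so $t_j\leq2$ for all $j<i$. Let $W_i\subset M_i$ be the image of the exceptional locus of $p_i$. It has dimension at most one.

\begin{lemma}\label{lines}
Let $\ell\subset M_i$ be a rational curve in the ray to be contracted, with $c_1(M_i)\cdot\ell=1$ and $\ell\not\subset W_i$. Then $\ell\cap W_i=\emptyset$ and $t_i\leq1$.
\end{lemma}

\begin{proof}
Let $\tilde\ell\subset M$ be the strict transform and put $e=\sum_{j<i}a_jE_j^*\cdot\tilde\ell$. This is a non-negative integer, and it is positive if $\ell$ meets $W_i$. Since $c_1(M)\cdot\tilde\ell=1-e$, Proposition \ref{numerical}(b) and \eqref{pullback} yield
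$$1\leq L\cdot\tilde\ell\leq\frac1{t_i}-\frac e2<\frac32-\frac e2.$$
Hence $e=0$ and $t_i\leq1$.
\end{proof}

\begin{proposition}\label{smooth}
Every birational step of the program is the blow-up of a point or a smooth curve in a smooth threefold. Moreover,
$$c_2(M_i)L_i\geq c_2(M_{i+1})L_{i+1}\qquad\text{and}\qquad L_i^3\leq L_{i+1}^3.$$
\end{proposition}

\begin{proof}
We use induction on $i$. Suppose that the step contracts a quadric $E$, or a plane $E$ with normal bundle $\OO(-2)$. The lines $\ell\subset E$ satisfy $c_1(M_i)\cdot\ell=1$. By Lemma \ref{lines}, any line that meets $W_i$ lies in $W_i$. Every point of $E$ is on a line, and every line meets infinitely many others. As $\dim W_i\leq1$, we conclude that $E\cap W_i=\emptyset$.

We may thus regard $E$ as a divisor in $M$ with the same normal bundle. Its lines remain numerically equivalent, since $N^1(M)_\RR$ is spanned by pullbacks and the $E_j^*$. Proposition \ref{numerical} gives $L\cdot\ell\geq3/2$ for the quadric and $L\cdot\ell\geq2$ for the plane. Both contradict $L\cdot\ell=1/t_i<3/2$. The first claim now follows from Mori's list.

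Write $\pi=\pi_i$, $E=E_i$ and $\varepsilon=a_i/t_i$, so that $\pi^*L_{i+1}=L_i+\varepsilon E$. If the center is a point, then $c_2(M_i)=\pi^*c_2(M_{i+1})$ and $L_i^3=L_{i+1}^3-\varepsilon^3$, and both inequalities hold.

If the center is a curve $Z$, then $c_2(M_i)=\pi^*(c_2(M_{i+1})+Z)-\pi^*c_1(M_{i+1})\cdot E$ (see \cite[Chapter 4, \S6]{GH}). Therefore
$$c_2(M_i)L_i-c_2(M_{i+1})L_{i+1}=\varepsilon\,(K_{M_{i+1}}+t_iL_{i+1})\cdot Z\geq0.$$
Since $(\pi^*L_{i+1})^2E=0$, we also have
$$L_{i+1}^3-L_i^3=\varepsilon\,E\cdot L_i\cdot\big((2-\varepsilon)L_i+\varepsilon(L_i+E)\big).$$
By Lemma \ref{lines}, a general fiber of $E\to Z$ is disjoint from $W_i$, and $1\leq\varepsilon<3/2$. It thus suffices to show that $L_i$ and $L_i+E$ are nef on $E$. On a fiber, their degrees are $\varepsilon$ and $\varepsilon-1$. Any other irreducible curve $C\subset E$ meets every fiber, so it is not contained in $W_i$. By \eqref{pullback}, its strict transform $\tilde C$ satisfies $L_i\cdot C\geq L\cdot\tilde C>0$. On the normalization of $\tilde C$, the composition $TM\to TM_i\to\OO(E)$ is non-zero and annihilates the tangent direction. Proposition \ref{numerical}(a) gives $E\cdot C\geq-L\cdot\tilde C\geq-L_i\cdot C$, as required.
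\end{proof}

Since $M$ is uniruled, the program ends with a smooth Mori fiber space $f:Y=M_r\to B$. Put $t=t_r>2/3$ and $L_Y=L_r$. Then
$$tL_Y=c_1(Y)+f^*A$$
for a nef class $A$ on $B$. By Proposition \ref{smooth} and \eqref{L},
\begin{equation}\label{key}
c_2(Y)L_Y\leq c_2(M)L<1.3\,L^3\leq\tfrac43L_Y^3.
\end{equation}

If $B$ is a point, \eqref{key} reads $24t^2<\frac43c_1(Y)^3$. Hence $c_1(Y)^3>8$, and we are in case (i).

Let $B=\PP^1$ and $a=\deg A\geq0$. If a general fiber had degree one, its Euler number would be $11$. Then \eqref{key} and \eqref{cm} would give
$$t^2(24+11a)<\tfrac43(6+3a),$$
and hence $24+11a<18+9a$, which is impossible. So we are in case (ii).

It remains to treat conic bundles. If $\Delta=\emptyset$, then (iii) holds because $B$ is rational. Assume $\Delta\neq\emptyset$. Lemma \ref{lines}, applied to a component of a general singular fiber, gives $t\leq1$. By the choice of $L$, the class $A/t$ has algebraically independent coordinates. So $A$ is non-zero on every curve and has non-zero square. Being nef, it is ample by the Nakai--Moishezon criterion for real classes \cite[Theorem 2.3.18]{Laz}. On $B$, we put
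$$D=-(4K_B+\Delta),\qquad\alpha=A\cdot A>0,\qquad z=\frac{D\cdot A}{\alpha}.$$

\begin{lemma}\label{estimates}
We have $z\geq2.8$ and $24+(\Delta-2K_B)\cdot A<\frac32(z+2)^2\alpha$.
\end{lemma}

\begin{proof}
We use the same letters for the pullbacks of $A$ and $L_Y$ to $M$. By \eqref{pullback},
$$K_M+tL=A+F,\qquad L=L_Y-G,$$
where $F$ and $G$ are effective and exceptional over $Y$. Their products with two classes pulled back from $Y$ vanish. In particular, $L_Y^2A-L^2A=GLA\geq0$. By \eqref{conic_numbers},
\begin{equation}\label{w}
LA^2=\frac{2\alpha}t,\qquad w:=\frac{L^2A}{LA^2}\leq\frac{z+4}{2t}.
\end{equation}
By \eqref{L}, $L^2A\leq L^2(K_M+tL)\leq(t-\theta)L^3$. Together with the Hodge index inequality $L^3\cdot LA^2\leq(L^2A)^2$, this gives
\begin{equation}\label{sandwich}
\frac{w}{t-\theta}\,LA^2\leq L^3\leq w^2LA^2,\qquad\text{so}\qquad w\geq\frac1{t-\theta}.
\end{equation}
Comparing with \eqref{w}, we find $\theta(z+4)\leq t(z+2)$. Now \eqref{conic_numbers}, \eqref{key}, \eqref{w} and \eqref{sandwich} yield
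$$24+(\Delta-2K_B)\cdot A=t\,c_2(Y)L_Y<1.3\,\frac{(z+4)^2}{2t^2}\,\alpha\leq\frac{1.3}{2\theta^2}(z+2)^2\alpha.$$
As $1.3<3\theta^2$, the second claim follows.

For the first claim, we use the class
$$P=c_1(M)+\tfrac12L=(t+\tfrac12)L-A-F,$$
which is nef by Proposition \ref{numerical}(d). With $x=(t+\frac12)w$, we have
$$PA^2=(t+\tfrac12)LA^2,\qquad0\leq PLA\leq(x-1)LA^2,\qquad PL^2\geq\frac{(\theta+\frac12)w}{t-\theta}LA^2.$$
The Hodge index inequality $(PLA)^2\geq PL^2\cdot PA^2$ for nef classes \cite[\S1.6]{Laz} therefore implies
$$x-2+\frac1x\geq\frac{1.16}{t-\theta}.$$
By \eqref{sandwich} and $t\leq1$, we have $x\geq1.5/0.34>4$. Hence $x\geq1.16/(t-\theta)+1.7$. Using $t\leq1$ again,
$$tx\geq\frac{1.16}{0.34}+1.7\,t\geq3.4+1.7\,t\geq3.4\,(t+\tfrac12).$$
Thus $tw\geq3.4$, and \eqref{w} gives $z\geq2.8$.
\end{proof}

In particular, $D\cdot A>0$, so $K_B+\frac14\Delta$ is not pseudo-effective. We run the minimal model program for the klt pair $(B,\frac14\Delta)$ with scaling of $A$.

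We claim that each birational step contracts a $(-1)$-curve and preserves \eqref{components}. Let $e$ be the contracted curve, so that $e^2<0$ and $(4K_B+\Delta)\cdot e<0$. Then $K_B\cdot e<0$; this is clear if $e\not\subset\Delta$ and follows from \eqref{components} otherwise. So $e$ is a $(-1)$-curve, and $m=\Delta\cdot e\leq3$. For a component $C\neq e$ of $\Delta$, the contraction increases $(K_B+\Delta)\cdot C$ by $(m-1)\,e\cdot C$. If $e\cdot C>0$, then $m\geq1$; again this is clear if $e\not\subset\Delta$ and follows from \eqref{components} otherwise. The claim follows by induction.

We arrive at a birational morphism $\sigma:B\to B'$, where $B'$ is a Hirzebruch surface or $\PP^2$. Denote pushforwards by primes. In the first case, $D'$ is positive on the fibers of a ruling, so $\Delta'$ has degree at most $7$ on them and (iii) holds. In the second case, $D'$ is ample, so $d=\deg\Delta'\leq11$. It remains to exclude $d\geq9$.

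Suppose $9\leq d\leq11$, and let $\lambda>0$ be such that $D'=\lambda A'$. Since the program was run with scaling of $A$, the class $\lambda A-D$ is effective, as in \eqref{pullback}. Thus $z\leq\lambda$. Moreover, $\alpha\leq A'\cdot A'$, so
\begin{equation}\label{nine}
z^2\alpha\leq\lambda^2A'\cdot A'=(12-d)^2\leq9.
\end{equation}
Let $h$ be the pullback of a line. Let $e_j$ be the total transforms of the contracted curves, and let $m_j\leq3$ be the corresponding values of $m$. Then $\Delta=dh-\sum m_je_j$ and $K_B=-3h+\sum e_j$, so the class
$$\Delta-3D=(4d-36)h+\sum(12-4m_j)e_j$$
is effective. Consequently,
$$(\Delta-2K_B)\cdot A=\tfrac12(3\Delta+D)\cdot A\geq5z\alpha.$$
By \eqref{nine}, $24\geq\frac83z^2\alpha$. Lemma \ref{estimates} now gives
$$\tfrac83z^2+5z<\tfrac32(z+2)^2,\qquad\text{i.e.,}\qquad7z^2-6z-36<0.$$
This is false for $z\geq2.8$. Hence $d\leq8$, and Theorem \ref{structure} is proven.

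\subsection{Proof of Theorems \ref{main} and \ref{main_semi}}
By \cite{HW,Yang}, Theorem \ref{main} follows from Theorem \ref{main_semi}. Let $M$ be as in the latter.

If $S$ is not constant, then $J\nabla S$ is a non-zero real holomorphic Killing field. Since $H^1(M,\OO_M)=0$, the connected automorphism group of $M$ is linear algebraic. It contains a compact torus of positive dimension, hence an algebraic subgroup $\CC^*$. By Rosenlicht's theorem \cite{Rosenlicht}, $M$ is birational to the product of $\PP^1$ and a surface. This surface is rationally connected, hence rational. So $M$ is rational.

If $S$ is constant, let $f:Y\to B$ be as in Theorem \ref{structure}. In case (i), Theorem \ref{criteria}(a) applies. In the other cases, it suffices to realize the function field of $Y$ as that of a surface which is unirational over $k=\CC(s)$. In case (ii), the generic fiber of $f$ is such a surface, by Theorem \ref{criteria}(b).

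In case (iii), suppose first that $B$ maps to a Hirzebruch surface. The generic fiber of the induced map $Y\to\PP^1$ is a smooth conic bundle over $\PP^1_k$ with at most seven singular fibers, and Theorem \ref{criteria}(c) applies.

If $B$ maps to $\PP^2$, let $d\leq8$ be the degree of the image $\Delta'$ of the discriminant. Choose a general point $o\in\PP^2$ if $d\leq7$, and a general point $o\in\Delta'$ if $d=8$. The generic line through $o$ avoids the points blown up by $B\to\PP^2$ and is transverse to $\Delta'$. Over it, $Y$ restricts to a smooth conic bundle over $\PP^1_k$ with $d$ singular geometric fibers. If $d=8$, both components of the fiber over $o$ are defined over $\CC\subset k$. Contracting one of them leaves seven singular fibers. Theorem \ref{criteria}(c) now completes the proof.

\subsection{Proof of Corollary \ref{rigid}}
A smooth quartic threefold or sextic double solid is not birational to any Mori fiber space other than itself \cite{IM,Isk}. Their anticanonical degrees are $4$ and $2$. So they are irrational and are not birational to any $Y$ in Theorem \ref{structure}.

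Let $V\to\PP^2$ be a conic bundle as in the corollary, with discriminant $\Delta_V$. Since $4K_{\PP^2}+\Delta_V$ is effective, Sarkisov's theorem (\cite{Sarkisov}, see also \cite[\S4]{Corti}) states that every Mori fiber space birational to $V$ is a conic bundle, with a birational identification of the bases under which the generic fibers are isomorphic. In particular, $V$ is irrational.

Suppose that $V$ is birational to a conic bundle $Y\to B$ as in (iii), and let $B'$ be the Hirzebruch surface or plane occurring there. The curve $\Delta_V$ is not rational, so it has a strict transform on $B'$. This lies in the image $\Delta'$ of the discriminant of $Y$, because the Brauer class of the generic conic ramifies along it. The pair $(\PP^2,\frac14\Delta_V)$ is canonical, so passing through a common resolution shows that $4K_{B'}+\Delta'$ is pseudo-effective. This contradicts the bounds in (iii).

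The corollary now follows from Theorem \ref{structure} and the rationality statement for non-constant $S$ proven above.

\subsection{Proof of Theorem \ref{surfaces}}
The surface $M$ is rational \cite{Hitchin}. Scale the metric so that $S=2$ and put $\Omega=[\omega]$. Then $(K_M+\Omega)\cdot\Omega=0$. In dimension two, $S+2b_{12}=b_{11}+b_{22}+4b_{12}$ is an average of values of $H$, so $b_{12}>-1$. As in Proposition \ref{numerical}(a), every $(-1)$-curve $C$ satisfies $\Omega\cdot C>1$, i.e., $(K_M+\Omega)\cdot C>0$.

Suppose the Picard number is at least three. Then $(-1)$-curves exist and span all $K_M$-negative extremal rays. By the cone theorem, $K_M+\Omega$ is nef and non-zero, which contradicts $(K_M+\Omega)\cdot\Omega=0$. Hence $M$ is $\PP^2$ or a Hirzebruch surface $\mathbb F_a$. For $a\geq1$, the automorphism group of $\mathbb F_a$ is not reductive, so by the Matsushima--Lichnerowicz theorem there is no K\"ahler metric of constant scalar curvature. This leaves $\PP^2$ and $\PP^1\times\PP^1$.

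\end{document}
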